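# Half-Planes and Tropical Theta Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Mandel's three main results on theta functions of positive log Calabi–Yau surfaces: the Fourier formula for theta coefficients, the description of tropical and indecomposable tropical functions, and the formula for Minkowski sums. The method is to view a half-plane in the universal cover of the tropicalization as a valuation on the mirror. Period integrals then become constant terms of sums over broken lines.

## 1. Introduction

The purpose of this note is to show that the toric-style results of [Man] need much less information about the scattering diagram than their original proofs use. For the Fourier formula, the only feature of the individual walls that matters is that they bend broken lines away from the origin.

### 1.1. The Main Results

Let $U$ be a positive log Calabi–Yau surface and let $V$ be a generic fiber of its mirror family [GHK1]. The ring $A=\Gamma(V,\mathcal O_V)$ has a basis of theta functions $\vartheta_q$, $q\in U^{\rm trop}(\mathbb Z)$. For $v\in V^{\rm trop}$ put $f^{\rm trop}(v)=v(f)$ and $\langle q,v\rangle=v(\vartheta_q)$. Following [Man], the pairing is extended to real $q$ by scaling and continuity, and
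$$\operatorname{Conv}(Q)=\Big\{x\in U^{\rm trop}\ \Big|\ \langle x,v\rangle\ge\inf_{q\in Q}\langle q,v\rangle\text{ for all }v\in V^{\rm trop}\Big\}.$$
If $f=\sum_{q\in Q}c_q\vartheta_q$ with all $c_q\ne0$, then $\operatorname{Newt}(f)=\operatorname{Conv}(Q)$. A *vertex* is a point of $Q$ whose removal changes this hull. A point $r$ is in the *cluster complex* if $r=0$ or $\langle r,v\rangle>0$ for some $v$.

Let $\Omega$ be the logarithmic volume form of $V$. Choose a compactification of $V$ and a boundary node $p$ outside the closure of $\{\vartheta_r=0\}\subset V$. After enough toric blowups every node qualifies. Let $\gamma_p$ be a small torus about $p$, and set
$$\operatorname{Tr}_r(f)=\int_{\gamma_p}f\vartheta_r^{-1}\Omega\Big/\int_{\gamma_p}\Omega .$$
Our principal target is [Man, Theorem 1.1].

**Theorem 1.1.** *$\operatorname{Tr}_r$ does not depend on the compactification or the node. For $f=\sum c_q\vartheta_q$ we have $c_r=\operatorname{Tr}_r(f)$ in each of the following cases.*

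1. *$r\notin\operatorname{Conv}(q)$ for every integral $q\neq r$ in $\operatorname{Newt}(f)$. This holds if $r$ is a vertex of $\operatorname{Newt}(f)$, and if $r\notin\operatorname{Newt}(f)$.*
2. *$r$ is in the cluster complex.*

*Hence $f=\sum_r\operatorname{Tr}_r(f)\vartheta_r$ if each integral point of $\operatorname{Newt}(f)$ is a vertex or lies in the cluster complex.*

We then prove the other two main results, [Man, Theorems 1.3 and 1.2]. An integral piecewise linear function on $V^{\rm trop}$ is *tropical* if it is convex along broken lines. As in [Man], "convex" refers to minima of linear functions. A tropical function is *indecomposable* if it is not the minimum of two tropical functions different from itself.

**Theorem 1.2.** *For an integral piecewise linear function $\varphi$ on $V^{\rm trop}$, the following are equivalent:*

- *(a) $\varphi=f^{\rm trop}$ for some nonzero $f\in A$;*
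- *(b) $\varphi$ is tropical;*
- *(c) $\varphi$ is convex with respect to every seed.*

*The indecomposable tropical functions are precisely the $\vartheta_q^{\rm trop}$.*

**Theorem 1.3.** *If $Q_1,\dots,Q_s\subset U^{\rm trop}$ contain the origin, then their Minkowski sum is*
$$\operatorname{Conv}\Big(\bigcup_\sigma\{q_1+_\sigma\dots+_\sigma q_s\mid q_i\in Q_i\cap\sigma\}\Big).$$
*Here $\sigma$ runs over the convex cones (embedded sectors of angle at most $\pi$), and $+_\sigma$ is addition in $\sigma$.*

### 1.2. Setup

The ground field $\Bbbk$ is algebraically closed of characteristic $0$, and is $\mathbb C$ when integrals appear. Write $U=Y\setminus D$ for a Looijenga pair $(Y,D)$. Boundaries are assumed to have at least five components, which toric blowups always achieve. A *seed* is a toric model. The mirror family is deformation invariant, so we may take $U$ affine. Then there is an ample divisor $W=\sum a_iD_i$ with all $a_i>0$ [Goo].

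We need two inputs from mirror symmetry, and both are also inputs to [Man]. One is the construction of theta functions, recalled in §3.1. The other is that a generic fiber $V$ over the torus $\operatorname{Hom}(A_1(Y),\Bbbk^*)$ is affine and is the interior of a Looijenga pair $(Z,\mathfrak D)$ [LZ]. Our proofs apply to every such fiber.

We regard $V^{\rm trop}$ as the set of valuations of $K=\Bbbk(V)$ that are monomial, with nonnegative weights, in local equations of the two branches at some node of $\mathfrak D$. In the topology of pointwise convergence, this is a closed set of valuations, and it is a cone over a circle [JM, §4].

### 1.3. Outline of the Paper

Half-planes are introduced in §2, and §3 proves the one estimate on broken lines that we use. In §4 we show that half-planes give all the nonzero points of $V^{\rm trop}$. The proof of Theorem 1.1 is completed in §5. Theorems 1.2 and 1.3 are proved in §6.

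### 1.4. Relation to Earlier Work

The proof of Theorem 1.1 in [Man] rests on a complete description of the fibers and bends of tropical theta functions. That description uses toric models adapted to non-wrapping lines, a classification of the $\mathbb A^1$-classes in the cluster complex, the scattering diagrams of seeds, and positivity of broken lines from [GHKK]. A moment map is then used to compare the cycles $\gamma_p$. None of this is needed in §§2–5. For Theorem 1.2, contraction of $(-1)$-curves replaces the analysis of fibers.

Cheung, Magee, Mandel and Muller [CMMM] have since proved valuative independence and symmetry of the pairing for cluster varieties, using positivity and taut broken lines. They also observe that tropical theta functions are atomic. Frías-Medina and Magee [FM] develop convexity and Minkowski sums in that setting. Blum and Liu [BL] construct valuatively independent bases by the minimal model program. We use none of these results. Here valuative independence is a corollary of the Fourier formula, and the symmetry of the pairing is neither used nor reproved. We know of no proof of Theorem 1.1 other than the original one.

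Several ideas below are borrowed.

- The correspondence between lines in $U^{\rm trop}$ and boundary divisors of $V$ is due to Gross, Hacking and Keel; see [LZ, Man]. Lemma 2.1 is the known fact that lines escape to infinity when $U$ is positive.
- Lemma 3.1 is the observation behind the multiplication rule of [GHK1].
- Lemma 3.2 is a local form of monotonicity along broken lines [GHKK, Man].
- Formula (4.1), the pole-order argument for Theorem 1.1(1), and addition on the universal cover appear in [Man].
- Lemma 6.1 belongs to Harbourne's theory of anticanonical surfaces [Har].

We prove each of these in the form needed.

## 2. Half-Planes in the Tropicalization of $U$

Let $B=U^{\rm trop}$, with its fan $\Sigma$. Let $\widetilde B$ be the universal cover of $B\setminus\{0\}$, and let $T$ be the counterclockwise generator of the deck group. We denote a point of $\widetilde B$ and its image in $\mathbb R^2$ under the developing map by the same letter. On developed images $T$ acts by an element of $\mathrm{SL}_2(\mathbb Z)$. The primitive generators $u_i$, $i\in\mathbb Z$, of the lifted rays of $\Sigma$ satisfy
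$$u_i\wedge u_{i+1}=1,\qquad u_{i-1}+u_{i+1}=-D_i^2\,u_i .$$
Let $w$ be the $\Sigma$-piecewise linear function with $w(u_i)=a_i$. If $w_i$ is its linear part between $u_i$ and $u_{i+1}$, then
$$w_i-w_{i-1}=(W\cdot D_i)\,(u_i\wedge\cdot\,).\tag{2.1}$$

**Lemma 2.1.** *The developing map identifies $\widetilde B$ with the universal cover of $\mathbb R^2\setminus\{0\}$.*

*Proof.* We must show that the argument of $u_i$ is unbounded as $i\to\infty$; the other direction is symmetric. Suppose instead that it converges, with limiting direction $u_\infty$. Reindex so that the angle from $u_0$ to $u_\infty$ is less than $\pi$. By (2.1) the integers $w_i(u_0)$ strictly decrease, so $w_j(u_0)<0<w_j(u_j)$ for some $j>0$. Thus $w_j(u_\infty)>0$. The $u_i$ are distinct lattice points, so $w_j(u_i)\to\infty$. But (2.1) gives $w_j(u_i)\le w(u_i)=a_i$ for $i>j$, and the $a_i$ are periodic. ∎

**Definition 2.2.** A *half-plane* is a nonzero linear form $\ell$ on $\mathbb R^2$ together with a connected component $H$ of $\{\ell<0\}\subset\widetilde B$. We usually denote it by $H$ alone. It is *irrational* if $\ell$ is injective on $\mathbb Z^2$, in which case $\partial H$ contains no integral points.

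By Lemma 2.1, $H$ is a sector of angle $\pi$, so $\overline H$ contains only finitely many lifts of any ray of $B$. Half-planes modulo $T$ and positive scaling of $\ell$ form a circle.

## 3. Broken Lines and Theta Functions

### 3.1. The Construction

We recall what we need from [GHK1, §§2, 3, 5, 6], pulled back to $\widetilde B$. The ray through a primitive vector $u$ carries the wall function
$$g_u=t^{[D_u]}\exp\Big(\sum_\beta k_\beta N_\beta\, t^\beta z^{-k_\beta u}\Big).\tag{3.1}$$
Here $N_\beta$ is the virtual count of rational curves of class $\beta$ that meet the boundary only at one point of $D_u$, with multiplicity $k_\beta$. The factor $t^{[D_u]}$ is present only for rays of $\Sigma$, where it records the bend of the multi-valued function of [GHK1].

A broken line from an integral point $\tilde q\in\widetilde B$ comes in from infinity parallel to the ray through $\tilde q$, carrying $z^{\tilde q}$. While it carries $cz^m$ its velocity is $-m$. When it crosses the ray through $u$, this monomial is replaced by a term of $cz^mg_u^{|u\wedge m|}$. So a bend has the form
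$$m\mapsto m-ku,\qquad k\ge0.\tag{3.2}$$
Since $u\wedge m$ is unchanged, $m$ never vanishes, and the line always turns the same way about the origin.

From now on $x$ and $x'$ denote points of $\widetilde B$ of irrational slope. Put $\vartheta_{0,x}=1$. For $q\neq0$, let $\vartheta_{q,x}$ be the sum of the final monomials of the broken lines from all lifts of $q$ to $x$. Define $f_x$ by linearity. The results we quote are these.

- **Homogeneity.** Each final monomial $ct^\beta z^m$ in $\vartheta_{q,x}$ has $\beta$ effective and $w_i(m)+W\cdot\beta=w(q)$, where $x$ lies between $u_i$ and $u_{i+1}$. Each $\beta$ arises from finitely many broken lines. In (3.1), $W\cdot\beta=k_\beta w(u)$.
- **Multiplicativity.** The map $f\mapsto f_x$ is a ring homomorphism.
- **Consistency.** $f_{x'}$ is obtained from $f_x$ by applying, in order, the wall crossings $z^m\mapsto z^mg_u^{\pm u\wedge m}$ for the rays between $x$ and $x'$. The sign makes $\pm u\wedge\cdot$ positive on the side being left.

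Only finitely many effective classes have a given $W$-degree. So in these identities, taken one cone or ray of $\Sigma$ at a time, the coefficient of each $z^m$ is a finite sum. We may therefore specialize $t$ to the point defining $V$, and we do so. Then $g_u\in\Bbbk[[z^{-u}]]$ has nonzero constant term, equal to $1$ off the rays of $\Sigma$.

### 3.2. Two Lemmas on Broken Lines

Write $\operatorname{CT}$ for the coefficient of $z^0$.

**Lemma 3.1.** *Let $f=\sum c_q\vartheta_q$. Then $\operatorname{CT}(f_x)=c_0$ for all $x$. If $\tilde r$ is a lift of $r\neq0$ and $x$ is close enough to $\tilde r$, then the coefficient of $z^{\tilde r}$ in $f_x$ is $c_r$.*

*Proof.* The first claim holds because exponents of broken lines are nonzero. For the second, consider a broken line from a lift of $q$ to $x$ with final exponent $\tilde r$. By homogeneity it can bend only on rays with $w(u)\le w(q)$, and $B$ has finitely many of these. Take $x$ so close to $\tilde r$ that no such ray, and no ray of $\Sigma$, lies strictly between them. Traced backwards, the line follows $x+\mathbb R_{\ge0}\tilde r$ and can never bend. So it is the straight line from $\tilde r$, which has coefficient $1$. ∎

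**Lemma 3.2.** *Let $m$ be the final exponent of a broken line from $\tilde q$ to $x$.*

1. *For every half-plane $H\ni x$, either $\ell(m)>0$, or $\tilde q\in\overline H$ and $\ell(m)\ge\ell(\tilde q)$.*
2. *The angle between $\tilde q$ and $x$ is at most $\pi$.*

*Proof.* By (3.2), bends inside $H$ can only increase the value of $\ell$ on the exponent. If the line stays in $H$, this gives the second alternative. Otherwise consider the last time it enters $H$. Its velocity then has negative $\ell$, so its exponent has positive $\ell$, and this persists. This proves (1).

If the angle exceeded $\pi$, then (1) would give $\ell(m)>0$ whenever $\ell(x)<0$. The lattice vector $m$ would be a negative multiple of $x$, whose slope is irrational. ∎

## 4. Tropicalization of the Mirror

### 4.1. The Valuation of a Half-Plane

Let $R_\ell$ be the ring of formal sums $\sum_{m\in\mathbb Z^2}b_mz^m$ having, for each $N$, finitely many terms with $\ell(m)\le N$. It has the valuation $\nu_\ell=\min\{\ell(m)\mid b_m\ne0\}$. For irrational $\ell$ it is a field, and each nonzero element has a unique *leading exponent*. It also has the Poisson bracket $\{z^m,z^n\}=(m\wedge n)z^{m+n}$. Since $m\wedge(-m)=0$, *every bracket has constant term zero*.

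Let $x\in H$ and $f\in A$. By Lemma 3.2(1), $\ell$ is bounded below on the exponents of $f_x$. The same holds for all nearby linear forms. Writing $\ell$ as the average of two independent nearby forms, we see that the exponents with $\ell(m)\le N$ lie in a triangle. So $f_x\in R_\ell$.

Now let $x,x'\in H$. For each $N$, only finitely many primitive $u$ between $x$ and $x'$ have $\ell(-u)\le N$. So the product of wall crossings from $x$ to $x'$ converges to an automorphism of $R_\ell$. Each factor preserves $\nu_\ell$ and the bracket. It also preserves $\operatorname{CT}$, since it preserves $u\wedge m$ and fixes $z^m$ when $u\wedge m=0$.

In particular, if $f_x=0$ then all expansions of $f$ vanish, and $f=0$ by Lemma 3.1. Thus $\nu_H(f)=\nu_\ell(f_x)$ defines a valuation of $K$. For irrational $H$ we also get an embedding $K\hookrightarrow R_\ell$, and hence a linear map
$$\operatorname{CT}_H:K\to\Bbbk .$$
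Both $\nu_H$ and $\operatorname{CT}_H$ are independent of $x\in H$, and are unchanged when $H$ is moved by $T$.

For $q\in B$, let $\psi_H(q)$ be the least value of $\ell$ on the lifts of $q$ in $H$, or $0$ if there are none. The function $\psi_H$ is continuous and piecewise linear.

**Proposition 4.1.** *For $q\in B(\mathbb Z)$,*
$$\min(0,\nu_H(\vartheta_q))=\psi_H(q).\tag{4.1}$$
*If $q\ne0$ has no lift in $\overline H$, then $\nu_H(\vartheta_q)>0$.*

*Proof.* Lemma 3.2(1) gives the inequality $\ge$ and the last claim. If $\tilde q\in H$, take $x$ near $\tilde q$. Then $z^{\tilde q}$ occurs in $\vartheta_{q,x}$ by Lemma 3.1, so $\nu_H(\vartheta_q)\le\ell(\tilde q)$. ∎

So for irrational $H$ and $q\ne0$, *either $\nu_H(\vartheta_q)>0$, or the leading exponent of $\vartheta_q$ is a lift of $q$ in $H$*. In particular, two points on distinct rays of $B$ that both lift to $H$ give theta functions with linearly independent leading exponents.

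### 4.2. The Volume Form

**Proposition 4.2.** *There is a constant $h\ne0$ such that every embedding $K\hookrightarrow R_\ell$ above takes $h\,(df\wedge dg)/\Omega$ to $\{f,g\}$. For irrational $H$, the valuation $\nu_H$ is centered at a node of $\mathfrak D$ and belongs to $V^{\rm trop}$.*

*Proof.* Let $H\ni x$ be irrational. Let $h_x$ be the image of $\Omega$ under the $K$-linear map $\Omega^2_K\to R_\ell$ given by $df\wedge dg\mapsto\{f_x,g_x\}$. This map is nonzero, because elements with independent leading exponents have nonzero bracket. So $h_x\neq0$. Since $V$ is affine, $\Omega$ is a finite sum of forms $f_0\,df_1\wedge df_2$ with $f_i\in A$. Hence the series $h_x$ does not depend on $H\ni x$.

The residue field of $\nu_H$ is $\Bbbk$, so its center on $Z$ is a closed point $p$. Choose local coordinates $s_1,s_2$ at $p$ with $\mathfrak D\subset\{s_1s_2=0\}$ near $p$, and let $m_1,m_2$ be their leading exponents. We have $\Omega=a\,d\log s_1\wedge d\log s_2$ with $a$ regular at $p$, and $a(p)\ne0$ exactly when $p$ is a node. Thus
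$$h_x=aJ,\qquad J=\frac{\{s_1,s_2\}}{s_1s_2}=m_1\wedge m_2+(\text{terms with }\ell>0).\tag{4.2}$$
So every exponent $m$ of $h_x$ satisfies $\ell(m)\ge0$ for all irrational $\ell$ with $\ell(x)<0$. This forces $m\in\mathbb R_{\le0}x$, that is, $m=0$. Hence $h_x$ is a constant $h$. It is independent of $x$ because wall crossings preserve brackets.

Now (4.2) shows that $a(p)\ne0$ and $m_1\wedge m_2\ne0$. So $p$ is a node, and distinct monomials in $s_1,s_2$ have distinct valuations. Therefore $\nu_H$ is monomial. ∎

We give $K$ the bracket $\{f,g\}=h\,(df\wedge dg)/\Omega$. Every $\operatorname{CT}_H$ vanishes on brackets.

**Proposition 4.3.** *The $\nu_H$ are exactly the nonzero points of $V^{\rm trop}$. Those with $H$ irrational are dense.*

*Proof.* For nonzero $f\in A$, the function $\ell\mapsto\nu_\ell(f_x)$ on $\{\ell(x)<0\}$ is a finite-valued infimum of linear functions, so it is continuous. Thus $\nu_H$ varies continuously with $H$. Since $V^{\rm trop}$ is closed, it contains every $\nu_H$, and $\nu_H\ne0$ by (4.1).

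Suppose $\nu_H=\nu_{H'}$. Then $\psi_H=\psi_{H'}$ by (4.1). On some open cone of $B$ this function is both $\ell$ composed with a continuous lift to $H$, and $\ell'$ composed with a continuous lift to $H'$. The two lifts differ by a power of $T$, which must take $(H,\ell)$ to $(H',\ell')$.

So, modulo $T$ and scaling, $H\mapsto\nu_H$ is a continuous injection from a circle to a circle. Such a map is onto. Density follows from continuity. ∎

## 5. Integral Formulas

### 5.1. Periods as Constant Terms

**Lemma 5.1.** *Let $p$ be a node of $\mathfrak D$. There is an irrational $H$ such that*
$$\int_{\gamma_p}g\,\Omega\Big/\int_{\gamma_p}\Omega=\operatorname{CT}_H(g)$$
*for all $g\in K$ whose poles near $p$ lie in $\mathfrak D$.*

*Proof.* By density, we can choose an irrational $H$ with $\nu_H$ centered at $p$. In the notation of (4.2), expand $ga=\sum b_{ij}s_1^is_2^j$. The left side is $b_{00}/a(p)$ by Cauchy's formula. The expansion also converges in $R_\ell$, so $hg=\sum b_{ij}s_1^is_2^jJ$. The terms with $(i,j)\neq(0,0)$ are brackets, since
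$$\{s_1^is_2^{j-1},s_2\}=i\,s_1^is_2^jJ,\qquad\{s_1,s_1^{i-1}s_2^j\}=j\,s_1^is_2^jJ .$$
So $h\operatorname{CT}_H(g)=b_{00}\,(m_1\wedge m_2)$. Now divide by $h=a(p)\,(m_1\wedge m_2)$. ∎

### 5.2. The Cluster Complex

**Proposition 5.2.** *Let $r$ be an integral point of the cluster complex and let $f=\sum c_q\vartheta_q$. Then $\operatorname{CT}_H(f/\vartheta_r)=c_r$ for every irrational $H$.*

*Proof.* The case $r=0$ is Lemma 3.1. For $r\ne0$ we show that $f/\vartheta_r-c_r$ is a sum of brackets in $K$. Write a lift of $r$ as $nu$, with $u$ primitive and $n>0$. Let $X$ be the theta function indexed by the image of $u$ in $B$.

*Step 1: $X$ is a monomial near $u$.* By density, $\nu_{H_0}(\vartheta_r)>0$ for some irrational $H_0$. By Proposition 4.1, $\overline{H_0}$ contains no lift of the ray through $r$, and so $\nu_{H_0}(X)>0$. It also follows that consecutive lifts of this ray are more than $\pi$ apart.

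Let $f_u$ be the limit of $f_x$ as $x\to u$ from one fixed side. It is obtained from $f_x$ by crossing the walls strictly between $x$ and $u$. So it has the properties of the expansions in §4, for every half-plane containing $u$.

For $x$ near $u$, Lemma 3.2(2) shows that only broken lines from the lift $u$ contribute to $X_x$. These cross only the walls strictly between $u$ and $x$. Fix $\ell$ with $\ell(u)<0$. The least value of $\ell(-u')$ over the primitive generators $u'$ of these walls tends to infinity as $x\to u$. So only the straight line survives in the limit, and $X_u=z^u$. Likewise $(\vartheta_r)_u=z^{nu}$, and hence $\vartheta_r=X^n$.

*Step 2: eigenvectors.* Apply Lemma 3.2(1) to the half-planes containing $u$. Together they contain finitely many lifts of each $q$. Letting $\ell\to\pm u\wedge\cdot$, we see that $u\wedge m$ is bounded on the exponents $m$ of $f_u$. So $f_u=\sum_jF_j$ is a finite sum, where $F_j$ collects the terms with $u\wedge m=j$.

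The derivation $\partial=X^{-1}\{X,\cdot\}$ preserves $K$ and multiplies $F_j$ by $j$. By Lagrange interpolation, each $F_j$ is a polynomial in $\partial$ applied to $f$. So we may regard $F_j$ as an element of $K$. For $j\neq0$,
$$j\,F_jX^{-n}=\{X,F_jX^{-n-1}\}.\tag{5.1}$$

*Step 3: the invariant part.* Write $F_0=\sum_kb_kz^{ku}$. Then $b_n=c_r$ by Lemma 3.1, and $b_k=0$ for $k\gg0$ because $f_u\in R_\ell$. By Lemma 3.1 again, for $k\ge0$,
$$b_{-k}=\operatorname{CT}\big((fX^k)_u\big)=\operatorname{CT}_{H_0}(fX^k).$$
This vanishes for $k\gg0$ because $\nu_{H_0}(X)>0$. So $F_0=\sum b_kX^k$ is a finite sum.

The leading exponents of theta functions are not all parallel to $u$. So Step 2, applied to a suitable theta function, gives $y\in K^*$ with $\partial y=jy$ and $j\ne0$. Then
$$kj\,X^k=\{X^k/y,\;y\}.\tag{5.2}$$
By (5.1) and (5.2), every term of
$$f/\vartheta_r=\sum_{j\ne0}F_jX^{-n}+\sum_kb_kX^{k-n}$$
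is a bracket, except for the constant $b_n=c_r$. ∎

### 5.3. Proof of Theorem 1.1

We first show that $\operatorname{CT}_H(f/\vartheta_r)$ is the same for all irrational $H$. Proposition 5.2 covers $r$ in the cluster complex. For any other $r$, Proposition 4.1 shows that the leading exponent of $\vartheta_r$ is always a lift of $r$ in $H$.

Given $H$ and $H'$, move $H'$ by a power of $T$ so that these two lifts are the same point $\tilde r$. Pick $x\in H\cap H'$. Then $\vartheta_{r,x}=cz^{\tilde r}(1+g)$, with $\ell$ and $\ell'$ both positive on the exponents of $g$. So both constant terms equal
$$c^{-1}\sum_{k\ge0}(-1)^k\operatorname{CT}(z^{-\tilde r}g^kf_x).$$
The compactification in Lemma 5.1 was arbitrary. Hence $\operatorname{Tr}_r$ is independent of all choices, and $\operatorname{Tr}_r(f)=\operatorname{CT}_H(f/\vartheta_r)$ for every irrational $H$. Case (2) is now Proposition 5.2.

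For case (1), suppose $r\notin\operatorname{Conv}(q)$. Then $\langle r,v\rangle<\langle q,v\rangle$ for some $v$, and by density we may take $v=\nu_H$ with $H$ irrational. So $\nu_H(\vartheta_q/\vartheta_r)>0$, and $\operatorname{Tr}_r(\vartheta_q)=0$. Since $\operatorname{Tr}_r(\vartheta_r)=1$, we get $\operatorname{Tr}_r(f)=c_r$.

It remains to check the two examples in (1). If $r\notin\operatorname{Newt}(f)$, use that $\operatorname{Conv}(q)\subset\operatorname{Newt}(f)$ for $q\in\operatorname{Newt}(f)$. If $r$ is a vertex, then for some $v=\nu_H$ with $H$ irrational, $r$ is the unique minimizer of $\langle\cdot,v\rangle$ among the indices occurring in $f$. If $q\in\operatorname{Newt}(f)$ is integral and $r\in\operatorname{Conv}(q)$, then $\langle q,v\rangle=\langle r,v\rangle$. The corollary below, which uses only §4 and Proposition 5.2, gives $q=r$. ∎

**Corollary 5.3.** *For irrational $H$, the numbers $\nu_H(\vartheta_q)$ are pairwise distinct. Consequently $\big(\sum c_q\vartheta_q\big)^{\rm trop}=\min_{c_q\ne0}\vartheta_q^{\rm trop}$.*

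*Proof.* Suppose $\nu_H(\vartheta_q)=\nu_H(\vartheta_r)$. If this value is negative, the common leading exponent lifts both $q$ and $r$. If it is zero, then $q=r=0$. If it is positive, then $r$ is in the cluster complex, and $\delta_{q,r}=\operatorname{CT}_H(\vartheta_q/\vartheta_r)\ne0$. So $q=r$ in every case. The second claim follows by density. ∎

## 6. Tropical Functions and Minkowski Sums

### 6.1. Convexity and Intersection Numbers

Let $\varphi$ be integral piecewise linear on $V^{\rm trop}$, and choose $(Z,\mathfrak D)$ so that $\varphi$ is linear on the cones of its fan. With $v$ running over the primitive generators of the rays, put
$$L=-\sum_v\varphi(v)\,\mathfrak D_v,\qquad\kappa_v=L\cdot\mathfrak D_v .$$
As in (2.1), $-\kappa_v$ is the bend of $\varphi$ along the ray through $v$.

Suppose a broken line in $V^{\rm trop}$ crosses this ray and its exponent changes from $m$ to $m-kv$. Then the slope of $\varphi$ along the line changes by $k\varphi(v)-\kappa_v|v\wedge m|$. Crossings with $|v\wedge m|=1$ exist. So $\varphi$ is tropical exactly when, for every primitive $v$,
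$$\kappa_v\ge k\varphi(v)\quad\text{whenever }z^{-kv}\text{ occurs in }g_v .\tag{6.1}$$
Here $g_v$ is the unspecialized wall function (3.1) for $V$, and $k=0$ is allowed.

An *exceptional curve* is a $(-1)$-curve not contained in $\mathfrak D$. It meets $\mathfrak D$ once, say on $\mathfrak D_v$. Contracting it gives a Looijenga pair with the same set of valuations $V^{\rm trop}$. The new interior is the complement of a divisor in $V$, so it is affine. The contraction raises $\mathfrak D_v^2$ by one, so its only effect on the numbers $\kappa$ is
$$\kappa_v\mapsto\kappa_v-\varphi(v).\tag{6.2}$$

We use the cone, base point free and Kawamata–Viehweg vanishing theorems for surfaces [KM]. If $W'$ is ample and effective with support $\mathfrak D$, then $(Z,\mathfrak D-\epsilon W')$ is klt with ample anticanonical class $\epsilon W'$. So the cone of curves of $Z$ is spanned by finitely many curves, and nef divisors are semiample.

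**Lemma 6.1.** *If $L$ is nef, then $\varphi=f^{\rm trop}$ for some $f\in A$.*

*Proof.* It suffices to find $C\in|L|$ avoiding the nodes, and take $f$ with divisor $C-L$.

Suppose $L^2=0$. Then $L$ is trivial, or is numerically a positive multiple of the fiber $F$ of a fibration over $\mathbb P^1$. Since $K_Z\cdot F=-\mathfrak D\cdot F<0$, this is a ruling. It has a section, so the multiple is an integer. As $Z$ is rational, $|L|$ has no base points.

Suppose $L^2>0$. Then $L|_{\mathfrak D}$ has nonnegative degree on each component and positive degree on some component. It is therefore represented by an effective divisor avoiding the nodes, because moving one point along its component sweeps out $\operatorname{Pic}^0(\mathfrak D)=\Bbbk^*$. The corresponding section lifts to $Z$, since $H^1(L-\mathfrak D)=H^1(K_Z+L)=0$. ∎

### 6.2. Proof of Theorem 1.2

Consider the following condition on $(Z,\mathfrak D)$ and $\varphi$:

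$(*)$ If $k\geq0$ pairwise disjoint exceptional curves meet $\mathfrak D_v$, then $\kappa_v\ge k\varphi(v)$.

**$(*)$ implies (a).** We induct on the Picard rank, over all pairs with affine interior. By Lemma 6.1 we may assume $L\cdot E<0$ for an extremal curve $E$. All $\kappa_v$ are nonnegative, so $E\not\subset\mathfrak D$, and thus $K_Z\cdot E<0$. Having five boundary components forces the Picard rank to be at least $3$, so $E$ is an exceptional curve. If it meets $\mathfrak D_v$, then $\varphi(v)=-L\cdot E>0$.

Contract $E$ to a point $p$. No exceptional curve of the new pair passes through $p$, since its proper transform would be a complete curve in $V$. So $(*)$ still holds, by (6.2). By induction $\varphi=f^{\rm trop}$ with $f$ regular on $V\setminus E$. Since $\varphi(v)>0$, the function $f$ is regular at $p$, and hence along $E$.

**(b) implies $(*)$.** Let $E_1,\dots,E_k$ be as in $(*)$. The class $\sum E_i$ has just one effective representative. So its only decomposition into classes of connected curves is into the $E_i$. As $N_{E_i}=1$, the monomial $t^{\sum E_i}z^{-kv}$ has coefficient $1$ in the exponential in (3.1). Now apply (6.1).

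**(c) implies $(*)$.** By (6.2), a toric model with $b$ blowups on $\mathfrak D_v$ gives $\kappa_v\ge b\varphi(v)$. Every Looijenga pair has a toric model after toric blowups [GHK1, Proposition 1.3]. If $\varphi(v)>0$, contract the $k$ curves first, so that $b\ge k$. If $\varphi(v)\le0$, arrange $b=0$ by elementary transformations, which move the blowups to the opposite ray [GHK3, §3].

**(a) implies (c).** A regular function restricts to a Laurent polynomial on each seed torus.

**(a) implies (b).** Let $C$ be the closure of the divisor of zeros of $f$ on $V$. Then $C\sim L$, so $\kappa_v=C\cdot\mathfrak D_v\ge0$. This gives (6.1) when $\varphi(v)\le0$.

Suppose $\varphi(v)>0$, and let $G$ be an irreducible complete curve disjoint from the boundary components other than $\mathfrak D_v$. Since $V$ is affine, $G\cdot\mathfrak D_v>0$. Thus $C\cdot G<0$ and $K_Z\cdot G<0$. So $G$ is an exceptional curve, and since $C\cdot G=-\varphi(v)$, it has multiplicity at least $\varphi(v)$ in $C$. Two such curves are disjoint, as otherwise their sum would be nef and negative on $C$.

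If these curves are $G_1,\dots,G_b$, we conclude that $\kappa_v\ge b\varphi(v)$, and that only covers of a single $G_i$ contribute to (3.1). The multiple cover formula $N_{kG}=(-1)^{k-1}/k^2$ [GPS, Proposition 6.1] turns the exponential into $\prod_i(1+t^{G_i}z^{-v})$. This has degree $b$, so (6.1) holds.

**Indecomposables.** By (a) and Corollary 5.3, the tropical functions are the finite minima of tropical theta functions. So an indecomposable one is some $\vartheta_q^{\rm trop}$. Conversely, suppose $\vartheta_q^{\rm trop}=\min(\varphi_1,\varphi_2)$, and write each $\varphi_i$ as such a minimum. Evaluating at $\nu_H$ for one irrational $H$, Corollary 5.3 shows that $\vartheta_q^{\rm trop}$ occurs in the expression for some $\varphi_i$. Then $\varphi_i\le\vartheta_q^{\rm trop}\le\varphi_i$. ∎

### 6.3. Proof of Theorem 1.3

The Minkowski sum is the set where $\langle\cdot,v\rangle\ge\sum_i\inf_{Q_i}\langle\cdot,v\rangle$ for all $v$. When $Q_i=\operatorname{Newt}(f_i)$, this is $\operatorname{Newt}(f_1\cdots f_s)$ by Corollary 5.3.

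Let $S$ be the union in the theorem. The sets $S$ and $Q_i$ contain $0$, so only $\min(0,\langle\cdot,v\rangle)$ matters. By (4.1) and Proposition 4.3, it suffices to show that for every half-plane $H$,
$$\inf_S\psi_H=\sum_i\inf_{Q_i}\psi_H .$$

Let $\tilde\psi$ equal $\ell$ on $H$ and $0$ on the rest of $\widetilde B$, so that $\psi_H$ is the minimum of $\tilde\psi$ over lifts. On a sector of angle at most $\pi$, the function $\tilde\psi$ is either $0$ or $\min(0,\ell)$, so it is superadditive. Applying this on each lift of $\sigma$ gives $\psi_H(q_1+_\sigma\dots+_\sigma q_s)\ge\sum\psi_H(q_i)$. This proves $\ge$.

For $\le$, take any $q_i\in Q_i$, and replace those with $\psi_H(q_i)=0$ by $0$. We claim that the rest have $\ell$-minimizing lifts $\tilde q_i\in H$ lying in a sector that embeds in $B$.

This is clear if $H\cap T^{-1}H$ is empty. Otherwise the linear function $\ell(Ty)-\ell(y)$ is negative on the clockwise edge of $H\cap T^{-1}H$ and positive on the other edge. So it changes sign along a single ray $\rho$. A lift in $H$ before $\rho$ is improved by applying $T$. A lift in $H$ on or after $T\rho$ is not made worse by applying $T^{-1}$. So the minimizing lifts can all be taken in the half-open sector from $\rho$ to $T\rho$, which proves the claim.

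These lifts span a cone in $H$ that projects isomorphically to a convex cone $\sigma\subset B$, and
$$\psi_H(q_1+_\sigma\dots+_\sigma q_s)\le\ell\Big(\sum\tilde q_i\Big)=\sum\psi_H(q_i).\qquad∎$$
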